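# ON OPTIMAL ARITHMETIC DETECTION OF HAWKING GREY PULSES

Claude

*Autonomous unpublished manuscript*

Rosu and Planat proposed to read the temperature distribution of a Hawking source from its spectrum by a Ramanujan extension of Chen's Möbius transform. We show that this extension carries no information beyond Chen's transform, and that both require a Planck kernel. We then give a transform for the exact Schwarzschild photon grey-body factors, in which a Dirichlet series over quasinormal frequencies replaces Riemann's zeta function. For noise level ε and distributions in the unit Sobolev ball of order β, its worst-case error is asymptotic to $(16\pi/\sqrt{27})^\beta(\log 1/\varepsilon)^{-2\beta}$. No method has a better rate or constant. The optimum for a black body is $(\pi/2)^\beta(\log 1/\varepsilon)^{-\beta}$, so the grey-body factors double the exponent.

## 1. INTRODUCTION

A distant cluster of small black holes emits a superposition of Hawking spectra. The remote-sensing problem asks for the distribution of temperatures in such a superposition. The closest earlier work is the following.

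(i) For black bodies, Bojarski [1] reduced the problem to a Laplace inversion, which Chen [2] completed by Möbius inversion. Hughes, Frankel and Ninham [3] recast Chen's formula through the Mellin transform.

(ii) Rosu [4] applied Chen's transform to black holes. Rosu and Planat [5] suggested replacing the Möbius function by Ramanujan sums, in the hope of a richer, wavelet-like analysis.

(iii) Cai, Chen, Ding and Wang [6] inverted the spectrum of a primordial population by least squares. They also gave a formal Möbius method based on an approximate grey-body factor.

(iv) Völkel, Konoplya and Kokkotas [7] reconstructed the grey-body factors of a single hole from noiseless data. They noted that the steps in its spectrum fix its temperature.

We know of no earlier error bound for the distribution problem with exact grey-body factors. Here we determine its optimal error, including the leading constant. The gain over the black body comes from the photon-sphere ripples in the absorption cross section [8,9].

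Section 2 sets up the problem and section 3 evaluates the Ramanujan transforms. Sections 4 and 5 find the size of the Mellin transform of the Hawking spectrum. Section 6 gives the new transform and the main theorem.

## 2. INVERSE GREY-BODY PROBLEM WITH NOISE

We use Planck units. Let $u$ be the coldness (inverse temperature) and $a(u)$ the area coldness distribution. Up to a constant, the power spectrum is

$$W(\nu)=\nu^3\int_0^\infty \frac{E(u\nu)}{e^{u\nu}-1}\,a(u)\,du. \tag{1}$$

A black body has $E=1$. For photons emitted by Schwarzschild holes, $u=8\pi M$ and [10]

$$E(8\pi\omega)=\frac{\Sigma(\omega)}{27\omega^2},\qquad \Sigma(\omega)=\sum_{l\ge1}(2l+1)\Gamma_l(\omega).$$

Here $\Gamma_l$ is the transmission probability for

$$\psi''+Q\psi=0,\qquad Q=\omega^2-\lambda^2V(x),\qquad \lambda^2=l(l+1), \tag{2}$$

with $V=(r-2)/r^3$ and $x=r-3+2\log(r-2)$. An unsubscripted Γ will denote Euler's function.

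Put

$$G(y)=e^yW(e^y),\qquad b(y)=e^{3y}a(e^{-y}),\qquad k(y)=\frac{e^{4y}E(e^y)}{\exp(e^y)-1}.$$

Thus $G$ is the power per logarithmic frequency interval, and $b$ is proportional to the luminosity per logarithmic temperature interval. Equation (1) becomes $G=k*b$. With $\hat k(t)=\int k(y)e^{-ity}dy$, the black body has

$$\hat k(t)=\Gamma(4-it)\zeta(4-it),\qquad |\hat k(t)|\asymp(1+|t|)^{7/2}e^{-\pi|t|/2}, \tag{3}$$

and the Hawking source has

$$\hat k(t)=\frac{(8\pi)^{4-it}}{27}I(t),\qquad I(t)=\int_0^\infty\frac{\omega^{1-it}\,\Sigma(\omega)}{e^{8\pi\omega}-1}\,d\omega. \tag{4}$$

Fix $\beta,K,K_1>0$. Let $\mathcal B$ be the set of $b\ge0$ with

$$\|b\|_{H^\beta}^2=\frac1{2\pi}\int(1+t^2)^\beta|\hat b|^2dt\le K^2,\qquad \int b\,dy\le K_1 .$$

The second condition bounds the total luminosity. The optimal error at noise level ε is

$$\mathcal E(\varepsilon)=\inf_{\mathcal A}\ \sup\big\{\|\mathcal A(\tilde G)-b\|_2:\ b\in\mathcal B,\ \|\tilde G-k*b\|_2\le\varepsilon\big\}, \tag{5}$$

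where $\mathcal A$ ranges over all reconstruction maps, linear or not. Throughout we write

$$\Omega=1/\sqrt{27},\qquad c_*=\sqrt{16\pi\Omega}.$$

The letters $c,C$ denote positive constants that may change from line to line.

## 3. MÖBIUS AND RAMANUJAN TRANSFORMS

For $E=1$, the function $W/\nu^3$ is the Laplace transform of $f(u)=\sum_n n^{-1}a(u/n)$. The transforms of [5] are

$$\mathcal R_mf(u)=\sum_{q\ge1}\frac{c_q(m)}{q}f(u/q),$$

where $c_q(m)$ is Ramanujan's sum. We have restored the factor $1/q$, which is needed for $m=1$ to give Chen's formula.

The term $n^{-1}a(u/n)$ corresponds to $n^{-4}b(y+\log n)$, and $|c_q(m)|\le q$. In the variable $y$ the double series therefore converges absolutely in $L^2$. The classical sum $\sum_{q|d}c_q(m)$ equals $d$ if $d|m$ and vanishes otherwise. Collecting the terms with $qn=d$ gives

$$\mathcal R_mf(u)=\sum_{d|m}a(u/d). \tag{6}$$

If $q$ is restricted to $(q,m)=1$, the same computation gives $\sum d^{-1}a(u/d)$, taken over those $d$ whose prime factors all divide $m$. On either reading, the output is a fixed combination of dilates of Chen's output.

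These transforms rest on a Laplace representation of the kernel, which forces it to be holomorphic in the right half-plane. We now show that the Hawking kernel has poles there, and we obtain the estimates needed to use them.

## 4. GREY-BODY FACTORS AT COMPLEX FREQUENCY

The location of the poles and their description by Weber functions are well known [11–13]. We also need bounds that can be summed over all $l$, and control for complex $l$, so we give the derivations.

The potential satisfies $V=\Omega^2-\Omega^4x^2+O(x^3)$ and $(\log V)'=2(3-r)/r^2$. Inverting $x(r)$ shows that $V$ is holomorphic and zero-free in a region $|\mathrm{Im}\,x|<\theta_0(1+|\mathrm{Re}\,x|)$. In that region $V\sim c_0e^{x/2}$ on the left, $V\sim x^{-2}$ on the right, and $(\log V)''=O((1+|x|)^{-2})$.

Fix a small $\theta>0$. For $|\arg\omega|<\theta/2$, Volterra iteration along rays of direction $\pm(1+i\theta)$ gives the Jost solutions $\psi_\pm\sim e^{\pm i\omega x}$. They are holomorphic in $(\lambda,\omega)$ and agree with the usual ones for real ω. Then

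$$J(\lambda,\omega)=\frac{\psi_-\psi_+'-\psi_-'\psi_+}{2i\omega},\qquad \Gamma_l(\omega)=\frac1{J(\lambda,\omega)\,\overline{J(\bar\lambda,\bar\omega)}} \tag{7}$$

continues the grey-body factor. For real arguments, $|J|\ge1$.

We use the Liouville–Green theorem [14, Ch. 6, Thm. 11.1]. Take a path from $x$ to the right-hand infinity on which $Q\neq0$ and $\mathrm{Im}\int\sqrt Q$ increases. If $\mathcal V=\int|Q^{-1/4}(Q^{-1/4})''|\,|dx|\le1$ along it, then

$$\psi_+(x)=\Big(\frac{\omega^2}{Q}\Big)^{1/4}\exp\Big(i\omega x-i\int_x^{\infty}(\sqrt Q-\omega)\Big)(1+e_+),\qquad |e_+|+|Q^{-1/2}e_+'|\le C\mathcal V. \tag{8}$$

The mirror statement holds for $\psi_-$.

**The path.** Given $\lambda_0,\omega_0>0$, let $Q_0=\omega_0^2-\lambda_0^2V$ and $\Delta=|\omega_0^2-\Omega^2\lambda_0^2|$. Let $x_1$ be the largest $x\le-1$ with $\lambda_0^2V(x)\le\theta^2\omega_0^2$. Define $\gamma(x)=x+i\theta\phi(x)$, where

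$$\phi=x\ \ (x\ge-1),\qquad \phi=-1\ \ (x_1\le x\le-1),\qquad \phi=x-x_1-1\ \ (x\le x_1).$$

For $x\ge x_1$, Taylor expansion of $\log V$ gives

$$V(\gamma)=V(x)\,[1-i\theta\rho+O(\theta^2\rho)],\qquad \rho=-\phi\,(\log V)'(x)\asymp\min(x^2,1).$$

Hence $\mathrm{Im}\,Q_0(\gamma)\asymp\theta\lambda_0^2V(x)\rho$ there. For $x\le x_1$ we have $Q_0(\gamma)=\omega_0^2(1+O(\theta^2))$. With θ now fixed, it follows that

$$|Q_0(\gamma)|\asymp\begin{cases}\Delta+\lambda_0^2x^2,&|x|\le1,\\ \omega_0^2+\lambda_0^2V(x),&|x|\ge1,\end{cases}\qquad c\le\arg\big(\sqrt{Q_0}\,\gamma'\big)\le\pi-c. \tag{9}$$

The second statement holds wherever $Q_0\ne0$. On the sloping pieces it comes from $\arg\gamma'=\arctan\theta$, and on the horizontal piece from $\mathrm{Im}\,Q_0\ge c|Q_0|$. So $\mathrm{Im}\int\sqrt Q$ increases along γ whenever $Q/Q_0$ is close to 1.

**Lemma 1 (away from the barrier top).** *For a large constant $R$, let $\lambda\ge1$, $\omega_0=\mathrm{Re}\,\omega\ge R$, $|\mathrm{Im}\,\omega|\le\Omega$ and $|\omega_0-\Omega\lambda|\ge R$. Then $|J|\ge\omega_0^{-C}$. If also $\Omega\lambda\ge2\omega_0$, then $|J|\ge e^{c\lambda}$.*

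*Proof.* Take $\lambda_0=\lambda$. Since $\Delta\ge R(\omega_0+\Omega\lambda)$, we have $Q=Q_0(1+O(1/R))$ on γ. Moreover,

$$\mathcal V\lesssim\int_{|x|\le1}\frac{\lambda^2dx}{(\Delta+\lambda^2x^2)^{3/2}}+\int_{|x|\ge1}\frac{\lambda^2|V'|\,dx}{(\omega_0^2+\lambda^2V)^{3/2}}\lesssim\frac\lambda\Delta+\frac1{\omega_0}\lesssim\frac1R.$$

By (8), $|J|\asymp e^{\mathrm{Im}\,S(\omega)}$ with $S(\omega)=\int_\gamma(\sqrt Q-\omega)$.

The expansions preceding (9) also show that $Q_0\neq0$ strictly between γ and the real axis. Cauchy's theorem then gives

$$\mathrm{Im}\,S(\omega_0)=\int_{\mathbb R}(\lambda^2V-\omega_0^2)_+^{1/2}dx.$$

This is nonnegative, and at least $c\lambda$ when $\Omega\lambda\ge2\omega_0$.

Finally, $S'=\int_\gamma(\omega/\sqrt Q-1)$. On $|x|\le1$ we have $|Q|\gtrsim1+\omega_0^2x^2$. Elsewhere the integrand is $O(\min\{1,\lambda^2/(\omega_0x)^2\})$. Therefore $|S(\omega)-S(\omega_0)|\lesssim\log\omega_0+\lambda/\omega_0$, and both claims follow for large $R$. ∎

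**Lemma 2 (at the barrier top).** *There are $\eta>0$ and a real constant $s$ with the following property. For $|\lambda|$ large, $|\arg\lambda|\le\eta$, $\omega=\Omega\lambda+z$ and $|z|\le2R$,*

$$J=N\Big[\frac1{\Gamma(\frac12-iz/\Omega)}+O(|\lambda|^{-1/2})\Big],\qquad \log|N|=s\,\mathrm{Im}\,\lambda+O(\log|\lambda|). \tag{10}$$

*In a fixed disc about $z=-i\Omega/2$, the factor $N$ can be taken holomorphic in $z$.*

*Proof.* Take $\lambda_0=|\lambda|$, $\omega_0=\Omega|\lambda|$ and $x_\pm=\pm Y|\lambda|^{-1/2}(1+i\theta)$, with $Y$ a large constant. On the two parts of γ beyond $x_\pm$ we have $Q/Q_0=1+O(\eta+R/Y^2)$ and $\mathcal V=O(Y^{-2})$. So (8) applies to $\psi_\pm$ there.

At $z=0$, the exponent of $\psi_\pm(x_\pm)$ is $-i\lambda s_\pm+O(1)$, where $s_\pm=\int_{\mathbb R_\pm}(\sqrt{\Omega^2-V}-\Omega)\,dx$ is real. By (9), its $z$-derivative is $O(\log|\lambda|)$ throughout $|z|\le2R$. Thus

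$$\log|\psi_\pm(x_\pm)|=s_\pm\mathrm{Im}\,\lambda+O(\log|\lambda|).$$

Put $g_\pm=\psi_\pm/\psi_\pm(x_\pm)$. Beyond $x_\pm$, (8) gives $g_\pm=O(1)$ and $g_\pm'=O(|Q|^{1/2})$. Between $0$ and $x_\pm$, Gronwall's inequality in the variable $|\lambda|^{1/2}x$ shows that the vector $(g_\pm,|\lambda|^{-1/2}g_\pm')$ has length $\asymp1$.

Compare $g_\pm$ with the Weber functions

$$U_\pm(x)=U(-iz/\Omega,\pm\kappa x),\qquad \kappa=e^{-i\pi/4}\Omega\sqrt{2\lambda}.$$

They solve (2) with $Q$ replaced by $Q_1=2\Omega\lambda z+\Omega^4\lambda^2x^2$. On the segment from $0$ to $\pm(1+i\theta)$ we have $U_\pm=O(e^{-c|\lambda||x|^2})$ and $Q-Q_1=O(1+|\lambda|^2|x|^3)$. Integrating $(gU'-g'U)'=(Q-Q_1)gU$ along this segment shows that the Wronskian of $g_\pm$ and $U_\pm$ at $0$ is $O(1)$. Hence, at $x=0$,

$$(g_\pm,|\lambda|^{-1/2}g_\pm')=\alpha_\pm(U_\pm,|\lambda|^{-1/2}U_\pm')+O(|\lambda|^{-1/2}),\qquad|\alpha_\pm|\asymp1.$$

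Since $U_-U_+'-U_-'U_+=-\kappa\sqrt{2\pi}/\Gamma(\frac12-iz/\Omega)$, we obtain (10) with $s=s_++s_-$. At $z=-i\Omega/2$ we have $U_\pm(0)=1$. Nearby we may therefore take $\alpha_\pm=g_\pm(0)/U_\pm(0)$, which is holomorphic in $z$. ∎

By Rouché's theorem, $J$ has exactly one zero with $|z|\le2R$ and $\mathrm{Im}\,z\ge-\Omega$, and it is simple. It gives the fundamental quasinormal frequency $\omega_l$. This frequency and the residue $\varrho_l$ of $\Gamma_l$ there are holomorphic in $l$, for large $l$ in a sector about the positive axis. They satisfy

$$\omega_l=\Omega\,(l+\sigma(l)),\qquad \sigma(l)=\tfrac{1-i}2+O(|l|^{-1/2}),\qquad \log|\varrho_l|=O(\log|l|). \tag{11}$$

The last estimate holds because the terms $s\,\mathrm{Im}\,\lambda$ cancel between the two factors in (7).

**Lemma 3 (bounded frequencies).** *For each $R_1$ there is $\eta_1>0$ such that $|J|\ge c\,e^{\lambda/2}$ for all integers $l\ge1$, whenever $0<|\omega|\le2R_1$ and $|\arg\omega|\le\eta_1$.*

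*Proof.* On the real axis, $p_\pm=|\psi_\pm|$ satisfy

$$p_\pm''\ge(\lambda^2V-|\omega|^2)p_\pm,\qquad 2|\omega J|\ge(p_-'p_+-p_-p_+')(0). \tag{12}$$

First let $\lambda\to\infty$. On the right, put $x=\lambda\xi/|\omega|$. The coefficient in (2) becomes $\lambda^2[e^{2i\arg\omega}-\xi^{-2}(1+o(1))]$. Formula (8) applies on the ray $\xi\in\frac12+(1+i\theta)\mathbb R_+$ with $\mathcal V=O(1/\lambda)$. At $x_2=\lambda/(2|\omega|)$ it gives $p_+\ge e^{-C\lambda}$ and $p_+'<0$.

On $[0,x_2]$ we have $\lambda^2V\ge3|\omega|^2$. By (12), $p_+$ decreases there, and $p_+(X)\ge p_+(2X)\cosh c\lambda$ whenever $[X,2X]\subset[1,x_2]$. Since $x_2\to\infty$ uniformly, $p_+(0)\ge e^\lambda$ for large λ.

On the left, put $\xi=4\lambda\sqrt{c_0}\,e^{x/4}$. Dominated convergence in the Volterra equation gives

$$(2\lambda\sqrt{c_0})^{-4i\omega}\psi_-\longrightarrow\Gamma(1-4i\omega)\,I_{-4i\omega}(\xi),$$

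where the limit contains a modified Bessel function. This holds for fixed ξ, together with the derivative, uniformly in ω. At a large fixed ξ we thus have $p_-'\ge\lambda^{-C}$ and $\lambda^2V>|\omega|^2$. Convexity gives $p_-'(0)\ge\lambda^{-C}$, and (12) proves the claim for large $l$.

Next fix $l$ and let $\omega\to0$. In the variable $\xi=|\omega|x$, the solution $\psi_+$ approaches a Riccati–Hankel function, which behaves like $\xi^{-l}$ near $0$. At a small fixed ξ we therefore have $p_+\ge1$, $p_+'<0$ and $\lambda^2V>|\omega|^2$. These inequalities persist down to $x=0$. The solution $\psi_-$ tends to the zero-frequency solution, which has $p_-'(0)>0$. So $|J|\ge c/|\omega|$.

What remains is finitely many $l$ and a compact range of $|\omega|$ away from zero. There the claim follows from continuity and $|J|\ge1$ on the real axis. ∎

## 5. QUASINORMAL DIRICHLET SERIES

**Proposition.** *For the Hawking kernel and large $t$,*

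$$|\hat k(t)|\le\exp(-c_*\sqrt t+Ct^{1/4}). \tag{13}$$

*For every large $T$, and all $t\in[T,T+1]$ outside a set of measure at most $\exp(-T^{1/20})$,*

$$|\hat k(t)|\ge\exp(-c_*\sqrt t-t^{9/20}). \tag{14}$$

*Proof. Step 1: the series.* Choose a large $R_1$ different from every $\mathrm{Re}\,\omega_l$. By Lemmas 1 and 2, Σ is meromorphic in $\mathrm{Re}\,\omega\ge R_1$, $-\Omega\le\mathrm{Im}\,\omega\le0$. Its poles there are the $\omega_l$ with $l\ge l_0$, and it is polynomially bounded at a fixed distance from them. By Lemma 3, it is bounded and holomorphic in a thin sector of radius $2R_1$.

Deform the contour in (4) to follow $\arg\omega=-\eta_1$ until $\mathrm{Re}\,\omega=R_1$, descend to $R_1-i\Omega$, and continue horizontally. Since $|\omega^{-it}|=e^{t\arg\omega}$, the first two pieces contribute $O(e^{-\eta_1t})$. On the third piece $\omega=X-i\Omega$, and

$$8\pi X+t\arctan\frac\Omega X\ge\pi X+\Big(7\pi X+\frac{0.9\,\Omega t}X\Big)\ge\pi X+\frac54c_*\sqrt t.$$

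The residue theorem gives

$$I(t)=\sum_{l\ge l_0}B(l)\,e^{-8\pi\omega_l}\,\omega_l^{-it}+O\big(e^{-\frac54c_*\sqrt t}\big),\qquad B(l)=\frac{-2\pi i(2l+1)\varrho_l\,\omega_l}{1-e^{-8\pi\omega_l}}. \tag{15}$$

*Step 2: the upper bound.* Put $t=T$ and $n=\sqrt T/c_*$, and write the $l$-th term as $e^{\Phi(l)}$. By (11),

$$\mathrm{Re}\,\Phi(l)=-\frac{c_*\sqrt T}2\Big(\frac ln+\frac nl\Big)+O\big(Tl^{-3/2}+\log l\big).$$

The main term equals $-8\pi\Omega l-T/(2l)$. For large $l_0$, the error is less than one percent of it. The terms with $l\notin[n/2,2n]$ therefore total $O(e^{-1.2c_*\sqrt T})$, and this remains true for $t\in[T,T+1]$. The other terms give (13).

*Step 3: the shape of the terms.* We must now rule out cancellation. Cauchy's estimates applied to (11) give $\sigma'=O(l^{-3/2})$ and $\sigma''=O(l^{-5/2})$. The Borel–Carathéodory inequality gives $(\log B)^{(j)}=O(l^{-j}\log l)$ for $j=1,2$. Hence, for real $l\in[n/2,2n]$,

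$$\mathrm{Re}\,\Phi'=-8\pi\Omega+\frac T{2l^2}+O(n^{-1/2}),\qquad \Phi''=\frac{iT}{l^2}-\frac{(1+i)T}{l^3}+O(n^{-3/2}). \tag{16}$$

So $\mathrm{Re}\,\Phi$ is concave. It has its maximum $-c_*\sqrt T+O(T^{1/4})$ at a real point $l_*=n+O(\sqrt n)$. The numbers $h_l=e^{\Phi(l)-\Phi(l_*)}$ satisfy $-\log|h_l|\asymp(l-l_*)^2/n$.

Define the entire function

$$F(\tau)=\sum_{n/2\le l\le2n}h_l\,(\omega_l/\omega_{l_*})^{-i\tau}.$$

For $0\le\tau\le1$,

$$I(T+\tau)=e^{\Phi(l_*)}\omega_{l_*}^{-i\tau}F(\tau)+O(e^{-1.2c_*\sqrt T}). \tag{17}$$

Since $(\log\omega_l)'=1/l+O(l^{-2})$, every complex τ satisfies

$$|F(\tau)|\le\sum_l e^{-c(l-l_*)^2/n+C|\tau||l-l_*|/n}\le Cn\,e^{C|\tau|^2/n}. \tag{18}$$

The same derivative shows that $\arg(\omega_l/\omega_{l_*})=O(|l-l_*|/n^2)$. For real $|\tau|\le n$ it follows that $F(\tau)=P(\tau)+O(1)$, where

$$P(\tau)=\sum_{|l-l_*|\le\sqrt n\log n}h_l\,e^{-i\tau m_l},\qquad m_l=\log|\omega_l/\omega_{l_*}|.$$

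*Step 4: the arithmetic input.* We use differencing in the manner of Weyl and van der Corput. With $H=n^{7/8}$,

$$\frac1{H\sqrt\pi}\int_{\mathbb R}|P|^2e^{-\tau^2/H^2}d\tau=\sum_j\sum_ld_j(l),\qquad d_j(l)=h_{l+j}\overline{h_l}\;e^{-H^2(m_{l+j}-m_l)^2/4}, \tag{19}$$

where $l$ and $l+j$ both lie in the range of $P$. The terms with $j=0$ sum to at least $c\sqrt n$. Those with $|j|>n^{1/7}$ total $O(n^2\exp(-cn^{1/28}))$.

For $1\le|j|\le n^{1/7}$, equation (16) and $T/n^2=c_*^2$ give

$$\partial_l\log d_j=2\,\mathrm{Re}\,\Phi'(l)+\int_l^{l+j}\Phi''+O(H^2j^2/n^3)=ic_*^2j+O(|j|n^{-1/2}\log n).$$

The sum of $d_j(l+1)-d_j(l)$ telescopes to $O(1)$, while $\sum_l|d_j(l)|=O(\sqrt n)$. Therefore

$$|e^{ic_*^2j}-1|\,\Big|\sum_ld_j(l)\Big|\le C|j|\log n .$$

Now $c_*^2/2\pi=8/\sqrt{27}$ is a quadratic irrational. We have $|64j^2-27q^2|\ge1$ for every integer $q$, and so $|e^{ic_*^2j}-1|\ge c/|j|$. These values of $j$ thus contribute $O(n^{3/7}\log n)=o(\sqrt n)$ in all.

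The mean square (19) is consequently at least $c\sqrt n$. Since $|P|\le C\sqrt n$ on the real axis, the range $|\tau|>H\log n$ is negligible in it. Hence there is a real $\tau_0$ with $|\tau_0|\le H\log n$ and $|P(\tau_0)|\ge cn^{1/4}$. In particular $|F(\tau_0)|\ge1$.

*Step 5: from one point to most points.* We use Cartan's minimum modulus theorem [15, Ch. I, Thm. 11]. Suppose $f$ is holomorphic with $|f|\le A$ on $|\tau-\tau_0|\le2er$, that $f(\tau_0)\ne0$, and that $0<\delta<1$. Then

$$\log\Big|\frac{f(\tau)}{f(\tau_0)}\Big|\ge-\Big(2+\log\frac{3e}{2\delta}\Big)\log\frac A{|f(\tau_0)|} \tag{20}$$

on $|\tau-\tau_0|\le r$, outside discs whose radii sum to at most $4\delta r$.

Apply this to $F$ with $r=2H\log n$ and $\delta=\exp(-n^{1/8})$. By (18), we may take $\log A=Cn^{3/4}\log^2n$. Thus $\log|F|\ge-Cn^{7/8}\log^2n$ on $[0,1]$, outside a set of measure at most $n\exp(-n^{1/8})$. Since $n\asymp\sqrt T$ and $7/16<9/20$, equation (17) yields (14). ∎

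## 6. QUASINORMAL GENERALIZATION OF CHEN'S TRANSFORM

Put $L=\log(1/\varepsilon)$ and $Z=\{t\in\mathbb R:|\hat k(t)|<\varepsilon e^{\sqrt L}\}$. Define

$$\mathcal C_\varepsilon\tilde G=w_\varepsilon*\tilde G,\qquad w_\varepsilon(y)=\frac1{2\pi}\int_{\mathbb R\setminus Z}\frac{e^{ity}}{\hat k(t)}\,dt. \tag{21}$$

In the original variables, this correlates the spectrum with the dilates of one analysing function, as a wavelet transform does. It requires no knowledge of $\beta$, $K$ or $K_1$.

For a black body, $1/\hat k=\Gamma(4-it)^{-1}\sum_n\mu(n)n^{-4+it}$. So (21) is a truncated form of Laplace inversion followed by Chen's transform. For a black hole, the series (15) takes the place of $\Gamma\zeta$ at large $t$.

Spectral truncation and two-point lower bounds are standard in deconvolution [16,17], and symbols with zeros have also been studied [18]. The new ingredient here is the Proposition.

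**Theorem.** *For the exact Schwarzschild photon spectrum and any $\beta,K,K_1>0$, as $\varepsilon\to0$,*

$$\boxed{\ \mathcal E(\varepsilon)=(1+o(1))\,K\Big(\frac{16\pi}{\sqrt{27}}\Big)^{\beta}\Big(\log\frac1\varepsilon\Big)^{-2\beta}.\ } \tag{22}$$

*For the black-body spectrum,*

$$\mathcal E(\varepsilon)=(1+o(1))\,K\Big(\frac\pi2\Big)^{\beta}\Big(\log\frac1\varepsilon\Big)^{-\beta}. \tag{23}$$

*In both cases the transform (21) attains this error.*

*Proof.* In the Hawking case let $t_\varepsilon=(L/c_*)^2$, and fix $0<\vartheta<1$. Note that $|\hat k|$ is even.

We first show that $Z\cap\{|t|\le(1-\vartheta)t_\varepsilon\}$ has measure smaller than every power of $1/L$. For $L\le t\le(1-\vartheta)t_\varepsilon$ and large $L$,

$$c_*\sqrt t+t^{9/20}\le\sqrt{1-\vartheta}\,L+O(L^{9/10})<L-\sqrt L .$$

By (14), this range meets $Z$ in measure $O(L^2\exp(-L^{1/20}))$.

For $|t|\le L$, observe that $\hat k$ is bounded and holomorphic in $|\mathrm{Im}\,t|\le\frac12$, by (4) and the bounds on Σ. Every subinterval of length $1/12$ contains a point where $|\hat k|\ge e^{-C\sqrt L}$. This follows from (14) for large $|t|$, and from analyticity and $\hat k(0)>0$ for bounded $|t|$. Apply (20) at these points with $r=1/12$ and $\delta=\exp(-L^{1/4})$. It gives $|\hat k|\ge e^{-CL^{3/4}}$ outside a set of measure $O(L\exp(-L^{1/4}))$. This proves the claim about $Z$.

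By Plancherel's theorem, the noise contributes at most $e^{-\sqrt L}$ to the error of (21). Since $|\hat b|\le K_1$, the square of the remaining error is

$$\frac1{2\pi}\int_Z|\hat b|^2dt\le K^2\big((1-\vartheta)t_\varepsilon\big)^{-2\beta}+o(t_\varepsilon^{-2\beta}),$$

uniformly on $\mathcal B$. This is the upper bound.

For the lower bound, let $T=(1+\vartheta)t_\varepsilon$ and $\chi(y)=(\sin y/y)^2$, whose Fourier transform is supported in $[-2,2]$. Put

$$b_\pm=\alpha\chi(y)(1\pm\cos Ty)\ge0,\qquad D=\alpha\chi(y)\cos Ty.$$

The spectra of χ and $D$ are disjoint, so one choice of $\alpha>0$ gives $\|b_\pm\|_{H^\beta}=K$ for both signs. Then $\|D\|_2=(1+o(1))KT^{-\beta}$ and $\int b_\pm\to0$. Thus $b_\pm\in\mathcal B$ for small ε.

By (13),

$$\|k*D\|_2\le K\exp\big(-\sqrt{1+\vartheta}\,L+O(\sqrt L)\big)\le\varepsilon.$$

The single measurement $\tilde G=\alpha\,k*\chi$ is therefore compatible with both $b_+$ and $b_-$. Any reconstruction misses one of them by at least $\|D\|_2$. Letting $\vartheta\to0$ gives $\mathcal E(\varepsilon)\sim Kt_\varepsilon^{-\beta}$, which is (22).

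For the black body take $t_\varepsilon=2L/\pi$. By (3), $Z$ does not meet $|t|\le(1-\vartheta)t_\varepsilon$ for small ε, and again $\|k*D\|_2\le\varepsilon$. The same two arguments give (23). ∎

Equation (23) limits every processing of a black-body signal, including all the Ramanujan transforms. Equation (22) shows that the exact grey-body factors break that limit. The finest recoverable scale in log-temperature shrinks from order $1/L$ to order $1/L^2$. By Step 2, this information is carried by the quasinormal modes with $l\approx\sqrt{27}\,L/(16\pi)$.

The theorem is asymptotic in the noise level and concerns primary photons from uncharged, nonrotating holes. It does not cover the distorted holes also mentioned in [5]. Within that scope it bears out the expectation of Rosu and Planat that a Hawking signal contains discrete structure which arithmetic methods can exploit.
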